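\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\PMD}{\operatorname{PMD}}
\newcommand{\Table}{\textsc{Table}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\vec}[1]{\bm{#1}}

\begin{document}

\title{Solving Anonymous Games using Simple Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the computation of approximate Nash equilibria in anonymous games.
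Cheng, Diakonikolas and Stewart proved that, for every fixed number $k$ of strategies and every
fixed $\delta>0$, an $n$-player game can be solved to accuracy $1/n^{1-\delta}$ in polynomial time.
We give a short proof of their theorem. The only result it quotes is Nash's existence theorem.

Most of the original argument is devoted to a moment-matching lemma for Poisson multinomial
distributions (PMDs), which is proved by measuring the effective supports of a PMD and of its
Fourier transform. We show that it suffices to have a version of the lemma that assumes exact
matching and loses a factor of $n^k$. This version follows from one pointwise inequality
for generating functions.
\end{abstract}

\section{Introduction}

In an anonymous game, all players choose from the same set of strategies, and what a player earns
is determined by her own choice and a head count of the choices of everybody else.
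Different players may have different payoff functions.
Economists use these games to model large populations, for instance in congestion
problems~\cite{Mil96,Blo99}.
With $n$ players and a fixed number $k$ of strategies, the payoff tables have size polynomial in $n$.

Very accurate equilibria of these games are hard to find. Chen, Durfee and Orfanou~\cite{CDO15}
proved that the problem is PPAD-complete when the error $\eps$ is exponentially small.
For constant $\eps$, on the other hand, Daskalakis and Papadimitriou~\cite{DP07,DP08,DP15} gave
polynomial-time algorithms, and the dependence on $1/\eps$ was later made
quasi-polynomial~\cite{DDKT16,DKS16}.
Goldberg and Turchetta~\cite{GT15} reached $\eps=O(n^{-1/4})$ in polynomial time for $k=2$.
Cheng, Diakonikolas and Stewart~\cite{CDS17} then reached $\eps=1/n^{1-\delta}$ for all fixed $k$
and $\delta>0$.

Recent work indicates that this exponent cannot be improved.
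Liu~\cite{Liu26} showed that, under the exponential time hypothesis for PPAD, no deterministic
polynomial-time algorithm achieves $\eps=1/n$, even for $k=3$.
Cheng~\cite{Che26} showed that a fully polynomial-time approximation scheme for every fixed $k$
would give subexponential-time algorithms for all of PPAD.

To our knowledge, the original proof of the $1/n^{1-\delta}$ bound is the only one in the literature.
It relies on the Fourier-analytic theory of Poisson multinomial distributions (PMDs) developed
in~\cite{DKS16}, and it strengthens part of that theory.
This leads us to ask: \emph{How much of the structure of PMDs does the theorem need?}
We show that it needs only a variance identity and the power series of the logarithm.

\subsection{Our Results and Techniques}

Our contribution is a short proof of the main theorem of~\cite{CDS17}.

\begin{theorem}[Main]\label{thm:main}
Fix $k\ge2$ and $\delta>0$. There is a deterministic algorithm that, given an anonymous game with
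$n$ players and $k$ strategies, finds a $(1/n^{1-\delta})$-approximate Nash equilibrium in time
polynomial in $n$.
\end{theorem}

\noindent{\bf\em Overview of Techniques.}
We keep the plan of~\cite{CDS17}. Every player is made to use each strategy with probability at
least $\gamma\approx n^{\delta-1}$. One shows that the distribution of the head count is then
nearly determined by the power sums of the players' probabilities up to a constant degree $d$.
A dynamic program searches over the values of these power sums.

The difficulty is in the middle step. The proof in~\cite{CDS17} bounds the eigenvalues of the
covariance matrix and splits the PMD into $k$ components according to the most likely strategy of
each player. It then counts the lattice points in an ellipsoid that carries most of the distribution,
bounds the volume of a dual region that carries most of the Fourier transform, and integrates over
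dyadic shells outside that region. Several of these estimates are imported from~\cite{DKS16}.
Their purpose is to make the two volumes cancel, so that passing from Fourier transforms to
total variation distance costs only a polylogarithmic factor.

Our observation is that \emph{this cancellation is not needed}.
The head count takes at most $n^k$ values, so the trivial passage costs a factor of at most $n^k$.
Each further degree of matching gains a factor of about $(\gamma n)^{-1/2}\approx n^{-\delta/2}$,
so $O(k/\delta)$ degrees pay for the loss.
It remains to compare two generating functions at a single point $z$ of the torus.
If $z$ is at distance $r$ from the all-ones point, both functions have modulus at most
$e^{-\Omega(\gamma nr^2)}$, and for small $r$ their logarithms differ by $O(nr^{d+1})$.
We multiply these two bounds and maximize over $r$.
No covariance matrices, effective supports, tail bounds or components appear.
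Moreover, the strategies lie on a grid, so the algorithm can match the power sums exactly and
no robust form of the lemma is required.

\paragraph{Sources of the Ideas.}
Forcing the players to randomize is taken from~\cite{GT15,CDS17}.
Matching power sums exactly on a grid, and searching over them by dynamic programming, is due to
Daskalakis and Papadimitriou~\cite{DP09,DP15}; our algorithm is the variant used
in~\cite{DKS16,CDS17}, without its rounding of moments.
Combining the decay of a characteristic function with an expansion of its logarithm is the
classical route to local limit theorems~\cite{Pet75}, and it is also used in~\cite{DKS16,CDS17}.
Paying a polynomial factor to pass from Fourier distance to total variation distance is a standard
device in pseudorandomness (see, e.g., \cite{GKM15}).
What we add is that this crude device replaces all of the structural analysis behind
Theorem~\ref{thm:main}.

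\medskip
\noindent{\bf Remark.}
Our proof gives the running time $n^{O(1/\delta)^k}$, while the bound derived in~\cite{CDS17} is
$n^{k^{O(1/\delta)}}$. Both are polynomial for fixed $k$ and $\delta$. The first is smaller when
$\delta\to0$ with $k$ fixed, and the second when $k\to\infty$ with $\delta$ fixed.
Appendix~\ref{app:fewer} obtains the second bound for the same algorithm by a separate short
argument, which uses no Fourier analysis. The proof of Theorem~\ref{thm:main} does not depend on
the appendix.

\section{Notation and Background}\label{sec:background}

\paragraph{Anonymous Games.}
The players are $1,\dots,n$, where $n\ge2$, and the strategies are $1,\dots,k$.
Let $\Pi$ be the set of vectors in $\Z_{\ge0}^k$ whose coordinates sum to $n-1$.
If player $i$ plays $a$ and $x\in\Pi$ counts how many of her opponents play each strategy,
she receives $u^i_a(x)\in[0,1]$.
The payoffs are rational and are listed explicitly. Our running times omit a factor polynomial
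in their bit length.

\paragraph{Poisson Multinomial Distributions.}
A \emph{mixed strategy} is a probability vector $p=(p(1),\dots,p(k))$. We call it
\emph{$\gamma$-mixed} if all its entries are at least $\gamma$.
Given a list $\vec p=(p_1,\dots,p_m)$ of mixed strategies, draw one strategy from each $p_i$
independently and count how often each strategy occurs. We write $\PMD(\vec p)$ for the
distribution of this vector of counts.

\paragraph{Approximate Equilibria.}
The \emph{regret} of player $i$ for using $p$ against a distribution $P$ on $\Pi$ is
\[
 \reg_i(p,P)=\max_a\,\E_{x\sim P}[u^i_a(x)]-\sum_a p(a)\,\E_{x\sim P}[u^i_a(x)].
\]
A profile $\vec p=(p_1,\dots,p_n)$ is an \emph{$\eps$-approximate Nash equilibrium} if
$\reg_i(p_i,\PMD(\vec p_{-i}))\le\eps$ for all $i$, where $\vec p_{-i}$ is the list with $p_i$ removed.

\paragraph{Total Variation Distance.}
Let $\dtv(P,Q)=\frac12\sum_x|P(x)-Q(x)|$. The expectations of a $[0,1]$-valued function under $P$
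and $Q$ differ by at most $\dtv(P,Q)$, and so
\begin{equation}\label{eq:regret}
 |\reg_i(p,P)-\reg_i(q,Q)|\le 2\dtv(p,q)+2\dtv(P,Q).
\end{equation}
Coupling the draws one at a time gives
$\dtv(\PMD(\vec p),\PMD(\vec q))\le\sum_i\dtv(p_i,q_i)$.

\paragraph{Generating Functions.}
For variables $z=(z_1,\dots,z_{k-1})$, put $z_k=1$ and define
\[
 g_p(z)=\sum_{a=1}^k p(a)z_a=1+\sum_{a<k}p(a)(z_a-1),
 \qquad G_{\vec p}(z)=\prod_{i=1}^m g_{p_i}(z).
\]
The coefficient of $z_1^{x_1}\cdots z_{k-1}^{x_{k-1}}$ in $G_{\vec p}$ is the probability under
$\PMD(\vec p)$ of the count vector that begins with $x_1,\dots,x_{k-1}$.
By expanding this product we can compute $\PMD(\vec p_{-i})$, and hence any regret against it,
exactly with $n^{O(k)}$ arithmetic operations.

\paragraph{Signatures.}
For an integer $d\ge1$, the \emph{degree-$d$ signature} $s(p)$ of a mixed strategy is the vector of
all monomials in $p(1),\dots,p(k-1)$ of degrees $1,\dots,d$. It lies in $[0,1]^K$, where
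$K=\binom{d+k-1}{k-1}-1$. The signature of a list is $s(\vec p)=\sum_i s(p_i)$.
Its entries are called parameter moments in~\cite{DKS16,CDS17}.

\section{Matching Moments Exactly: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that a grid of $\gamma$-mixed strategies contains an approximate equilibrium
(Lemma~\ref{lem:grid}). We then show that, on this grid, the signature of a player's opponents
nearly determines their PMD (Lemma~\ref{lem:signature}).
Algorithm~\ref{alg:main} tries all signatures.

Replacing $\delta$ by $1/\lceil1/\delta\rceil$, we may assume that $1/\delta$ is a positive integer. Set
\[
 \gamma=\frac1{\lceil 5k\,n^{1-\delta}\rceil},\qquad N=\frac n\gamma,\qquad d=\frac{4(k+1)}{\delta}.
\]
Then $n^{\delta-1}/(6k)\le\gamma\le n^{\delta-1}/(5k)$, so it is enough to find a
$5k\gamma$-approximate equilibrium.
Let $\cals$ be the set of $\gamma$-mixed strategies whose entries are multiples of $1/N$.
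Note that $N\le 6kn^2$ and $|\cals|\le N^k$.

\begin{lemma}\label{lem:grid}
Some profile in $\cals^n$ is a $3k\gamma$-approximate Nash equilibrium.
\end{lemma}

\begin{proof}
Let $v_a$ be the mixed strategy that gives probability $\gamma$ to each strategy other than $a$,
and the rest to $a$. Apply Nash's theorem~\cite{Nas51} to the finite game in which each player
picks one of $v_1,\dots,v_k$ and receives her expected payoff in the original game.
This gives a profile of $\gamma$-mixed strategies in which nobody gains by switching to any $v_a$.
The payoffs of $v_a$ and of the pure strategy $a$ differ by at most $k\gamma$, so every regret is
at most $k\gamma$.

Now round the first $k-1$ entries of each mixed strategy down to multiples of $1/N$, and add the
excess to the last entry. Since $\gamma=n/N$ is itself a multiple of $1/N$, the result is in $\cals$.
Each mixed strategy moves by at most $k/N$ in total variation distance, so the PMD of a player's
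opponents moves by at most $(n-1)k/N$. By~\eqref{eq:regret}, each regret grows by at most
$2nk/N=2k\gamma$.
\end{proof}

The next proposition is our moment-matching estimate. We prove it in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:matching}
Let $m,d\ge1$ be integers and let $\gamma>0$. If $\vec p$ and $\vec q$ are lists of $m$
$\gamma$-mixed strategies with the same degree-$d$ signature, then
\[
 \dtv(\PMD(\vec p),\PMD(\vec q))\le (m+1)^k\left(\frac{3(d+1)}{\gamma m}\right)^{(d+1)/2}.
\]
\end{proposition}

\begin{lemma}\label{lem:signature}
Let $n\ge n_0:=(36k(d+1))^{2/\delta}$. If $\vec p,\vec q\in\cals^{n-1}$ and $s(\vec p)=s(\vec q)$,
then $\dtv(\PMD(\vec p),\PMD(\vec q))\le\gamma$.
\end{lemma}

\begin{proof}
With $m=n-1\ge n/2$ we have $\gamma m\ge n^\delta/(12k)$, and so
$3(d+1)/(\gamma m)\le n^{-\delta/2}$.
Proposition~\ref{prop:matching} bounds the distance by $n^{k-\delta(d+1)/4}\le1/n$.
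Finally, $1/n\le\gamma$ because $n^\delta\ge6k$.
\end{proof}

\paragraph{The Search.}
For $p\in\cals$, every entry of $s(p)$ is a multiple of $N^{-d}$ in $[0,1]$.
Hence every list of at most $n$ strategies from $\cals$ has its signature in the set
\[
 \Lambda=\{0,N^{-d},2N^{-d},\dots,n\}^K,\qquad |\Lambda|=(nN^d+1)^K.
\]
Given $A_1,\dots,A_m\subseteq\cals$ with $m\le n$, the subroutine $\Table(A_1,\dots,A_m)$ returns
one list from $A_1\times\dots\times A_m$ for each signature that such a list can have.
It starts from the empty list. In round $j$ it extends every stored list by every element of $A_j$,
and keeps one extended list per signature. Because signatures add, discarding the others loses no
signature in later rounds. The subroutine performs at most $n|\Lambda||\cals|$ extensions.

\begin{algorithm}[ht]
\caption{Signature Search}\label{alg:main}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
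\Input{An anonymous game with $n\ge n_0$ players and $k$ strategies.}
\Output{A $5k\gamma$-approximate Nash equilibrium.}
Run $\Table(\cals,\dots,\cals)$ with $n-1$ copies of $\cals$\;
For each signature $t$ obtained, let $Q_t$ be the PMD of the list returned for $t$\;
\ForAll{$T\in\Lambda$}{
  For each $i$, let
  $A_i=\{p\in\cals:\ Q_{T-s(p)}\text{ is defined and }\reg_i(p,Q_{T-s(p)})\le4k\gamma\}$\;
  \If{$\Table(A_1,\dots,A_n)$ contains a list $\vec p$ with signature $T$}{\Return $\vec p$\;}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<n_0$, the size of $\cals^n$ is bounded in terms of $k$ and $\delta$, and we find the profile
of Lemma~\ref{lem:grid} by exhaustive search. Otherwise we run Algorithm~\ref{alg:main}.

Consider any profile $\vec p\in\cals^n$, and let $T=s(\vec p)$.
The list $\vec p_{-i}$ has signature $T-s(p_i)$. So $Q_{T-s(p_i)}$ is defined, and by
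Lemma~\ref{lem:signature} it is within distance $\gamma$ of $\PMD(\vec p_{-i})$.
By~\eqref{eq:regret},
\begin{equation}\label{eq:test}
 \bigl|\reg_i(p_i,\PMD(\vec p_{-i}))-\reg_i(p_i,Q_{T-s(p_i)})\bigr|\le2\gamma\le k\gamma
 \qquad\text{for all }i.
\end{equation}
Apply~\eqref{eq:test} first to the profile of Lemma~\ref{lem:grid}. When $T$ is its signature,
we get $p_i\in A_i$ for all $i$, so the algorithm returns a profile in this iteration or an earlier one.
Now apply~\eqref{eq:test} to the profile that is returned. Since $p_i\in A_i$ for all $i$,
every regret is at most $5k\gamma\le1/n^{1-\delta}$.

The running time is polynomial in $|\Lambda|$, $|\cals|$ and $n^k$.
Since $n\ge 6k$, we have $N\le n^3$, so the running time is $n^{O(dK)}$.
Both $d$ and $K$ depend only on $k$ and $\delta$. Explicitly,
$K\le\bigl(e(d+k-1)/(k-1)\bigr)^{k-1}$, and therefore $dK=O(1/\delta)^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:matching}}\label{sec:proof}

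Fix a point $z$ on the torus $|z_1|=\dots=|z_{k-1}|=1$, and let $r=\max_{a<k}|z_a-1|$.
We claim that
\begin{equation}\label{eq:pointwise}
 |G_{\vec p}(z)-G_{\vec q}(z)|\le 2m\,(2r)^{d+1}e^{-\gamma mr^2/4}.
\end{equation}

We first bound each generating function separately. Choose $b<k$ with $|z_b-1|=r$.
Let $p$ be $\gamma$-mixed, and write $g=g_p(z)$ for the mean of $z_a$ under $p$.
Keeping only the terms $a=b$ and $a=k$ of the variance gives
\[
 1-|g|^2=\sum_{a=1}^k p(a)\,|z_a-g|^2\ge\gamma\bigl(|z_b-g|^2+|1-g|^2\bigr)\ge\frac{\gamma r^2}2 .
\]
Thus $|g|\le e^{-\gamma r^2/4}$, and multiplying $m$ such bounds gives
\begin{equation}\label{eq:decay}
 |G_{\vec p}(z)|,\ |G_{\vec q}(z)|\le e^{-\gamma mr^2/4}.
\end{equation}
If $r>1/2$, this already implies~\eqref{eq:pointwise}.

Suppose that $r\le1/2$. Let $w_i=\sum_{a<k}p_i(a)(z_a-1)$ and $w'_i=\sum_{a<k}q_i(a)(z_a-1)$,
so that $|w_i|,|w'_i|\le r$.
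For $1\le t\le d$, the power $w_i^t$ is a linear combination of the entries of $s(p_i)$, with
coefficients that depend only on $z$ and $t$. Since the signatures agree,
$\sum_iw_i^t=\sum_i(w'_i)^t$ for these $t$.
Put $A=\sum_i\log(1+w_i)$ and $B=\sum_i\log(1+w'_i)$, where $\log(1+w)=-\sum_{t\ge1}(-w)^t/t$.
The terms with $t\le d$ cancel in $A-B$, which leaves
\[
 |A-B|\le2m\sum_{t>d}\frac{r^t}t\le\frac{2m\,r^{d+1}}{(d+1)(1-r)}\le2m\,r^{d+1}.
\]
Integrating the exponential along the segment from $B$ to $A$ shows that
$|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$. Since $e^A=G_{\vec p}(z)$ and $e^B=G_{\vec q}(z)$,
the bound~\eqref{eq:decay} now gives~\eqref{eq:pointwise}.

The right side of~\eqref{eq:pointwise} is largest at $r^2=2(d+1)/(\gamma m)$. As $8/e<3$, we get
\[
 |G_{\vec p}(z)-G_{\vec q}(z)|\le2m\left(\frac{3(d+1)}{\gamma m}\right)^{(d+1)/2}
\]
on the whole torus. The coefficient of $z^x$ in a polynomial $f$ is the average of $f(z)z^{-x}$
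over the torus, so every coefficient of $G_{\vec p}-G_{\vec q}$ obeys the same bound.
At most $(m+1)^{k-1}$ coefficients are nonzero, and the total variation distance is half the sum of
their absolute values. This proves the proposition. \qed

\appendix
\section*{Appendix}

\section{A Degree Independent of $k$}\label{app:fewer}

This appendix concerns only the exponent of the running time. We remove the factor $(m+1)^k$ from
Proposition~\ref{prop:matching}, up to one factor of $m$.

\begin{proposition}\label{prop:fewer}
Under the hypotheses of Proposition~\ref{prop:matching},
\[
 \dtv(\PMD(\vec p),\PMD(\vec q))=O_{k,d}\bigl(m\,(\gamma m)^{-(d+1)/2}\bigr).
\]
\end{proposition}

Take $d=4/\delta$ in Section~\ref{sec:main}. The bound becomes $O_{k,\delta}(n^{-1-\delta/2})$, so
Lemma~\ref{lem:signature} holds for this $d$ with a suitable threshold $n_0(k,\delta)\ge6k$.
The rest of the proof is unchanged. Since $K\le k^d$, Algorithm~\ref{alg:main} now runs in time
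$n^{O(dK)}=n^{k^{O(1/\delta)}}$, which is the bound of~\cite{CDS17}.

We replace the $p_i$ by the $q_i$ one at a time, as in Lindeberg's method.
The order of the replacements is supplied by the Steinitz lemma.

\begin{lemma}[Steinitz; see \cite{GS80}]\label{lem:steinitz}
Any finite list of vectors in $[-1,1]^K$ with sum zero can be reordered so that all of its partial
sums lie in $[-K,K]^K$.
\end{lemma}

Let $\norm f$ be the sum of the absolute values of the coefficients of a polynomial $f$ in $z$.
Then $\norm{fh}\le\norm f\norm h$ and
$\norm{G_{\vec p}-G_{\vec q}}=2\dtv(\PMD(\vec p),\PMD(\vec q))$.
Write $y_a=z_a-1$ for $a<k$. The following smoothing estimate is of a standard kind;
compare~\cite{BX99}, and~\cite{GT15,PSS20} for anonymous games.

\begin{claim}\label{clm:smooth}
Let $R$ be a product of $m-1$ polynomials $g_p$, each with $p$ $\gamma$-mixed.
Every monomial $y^\alpha$ of degree $d+1$ satisfies
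$\norm{y^\alpha R}\le\bigl(2(d+1)/(\gamma m)\bigr)^{(d+1)/2}$.
\end{claim}

\begin{proof}
Fix $a<k$, and let $R'$ be a product of $\ell$ such polynomials. Each factor is
$2\gamma\cdot\frac{1+z_a}2$ plus a polynomial of norm $1-2\gamma$.
Expanding the product, with $L$ a binomial random variable with parameters $\ell$ and $2\gamma$, we get
\[
 \norm{y_aR'}\le\E\,\Bigl\lVert (z_a-1)\Bigl(\frac{1+z_a}2\Bigr)^{L}\Bigr\rVert
 =\E\left[2^{1-L}\binom L{\lfloor L/2\rfloor}\right]
 \le\E\left[\frac2{\sqrt{L+1}}\right]\le\sqrt{\frac2{\gamma(\ell+1)}}.
\]
The equality holds because binomial coefficients are unimodal. The last step uses Jensen's inequality
and $\E[1/(L+1)]\le1/(2\gamma(\ell+1))$.
Now split the factors of $R$ into $d+1$ groups, each of size $\ell\ge\lfloor(m-1)/(d+1)\rfloor$,
so that $\ell+1\ge m/(d+1)$. Assign one of the $d+1$ variables of $y^\alpha$ to each group,
and multiply the bounds.
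\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fewer}]
The vectors $s(p_i)-s(q_i)$ lie in $[-1,1]^K$ and sum to zero. Reorder the pairs $(p_i,q_i)$ as in
Lemma~\ref{lem:steinitz}; this changes neither PMD.
For $0\le j\le m$, regard $F_j=\prod_{i\le j}g_{p_i}/g_{q_i}$ as a formal power series in $y$,
and let $C_j$ be its truncation to degree $d$.
The series $\log F_j$ has no constant term, and its coefficients of degrees $1,\dots,d$ are fixed
multiples of the entries of $\sum_{i\le j}(s(p_i)-s(q_i))$.
These entries are at most $K$ in absolute value, and they vanish for $j=0$ and $j=m$.
Exponentiating, we see that the coefficients of $C_j$ are $O_{k,d}(1)$ and that $C_0=C_m=1$.

Let $H_j=C_j\prod_{i\le j}g_{q_i}\prod_{i>j}g_{p_i}$. Then $H_0=G_{\vec p}$, $H_m=G_{\vec q}$, and
\[
 H_j-H_{j-1}=\bigl(C_j\,g_{q_j}-C_{j-1}\,g_{p_j}\bigr)\prod_{i<j}g_{q_i}\prod_{i>j}g_{p_i}.
\]
The polynomial in parentheses has degree at most $d+1$ in $y$. It has no terms of degree at most $d$,
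because $F_j\,g_{q_j}=F_{j-1}\,g_{p_j}$. It is therefore a combination of monomials $y^\alpha$ of
degree $d+1$, with coefficients $O_{k,d}(1)$.
Claim~\ref{clm:smooth} gives $\norm{H_j-H_{j-1}}=O_{k,d}((\gamma m)^{-(d+1)/2})$,
and summing over $j=1,\dots,m$ completes the proof.
\end{proof}

\end{document}
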